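# Exact electromagnetic memory in arbitrary curved space-times and the obstruction from shear

Claude

*Autonomous unpublished manuscript*

## Abstract

Electromagnetic (EM) memory is the kick that a passing wave leaves on a test charge. At null infinity it obeys a local balance law. Jana and Shankaranarayanan proposed a master equation to extend this description to curved space-times. We derive an exact master equation for the kick itself, valid at finite distance for any metric, observers and current. It contains a single history term, whose coefficient vanishes exactly when the time flow is conformal Killing. We then prove that this term cannot in general be removed. If the shear is non-zero at one event of a worldline, every curl-free Taylor polynomial occurs as the memory of a source-free pulse. No local law of any order then exists beyond the curl equation. Laws of order at most two exist throughout a bundle of worldlines if and only if the observers follow a conformal Killing vector, and in that case our equation generates all local laws. A law confined to a 2-surface never exists for time-like observers. On a null hypersurface, the flux changes determine the memory if and only if the shear vanishes. We apply these results to cosmology, plane gravitational waves and black holes.

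## I. Introduction

Gravitational-wave detectors have made the permanent effects of radiation a target for observation. The best known of these is the memory effect, a lasting displacement of free test masses [1,2]. Its EM counterpart is a lasting change in the velocity of a test charge.

Bieri and Garfinkle [3] showed that at null infinity the time-integrated electric field $K_A$ satisfies

$$\hat D^AK_A=\Delta(r^2E_r)+4\pi\int r^2J^r\,dt , \tag{1}$$

where $\hat D$ is the derivative on the unit sphere. Winicour [4] analysed the curl of $K_A$. The strength of Eq. (1) is that it needs only the initial field, the final field and the transported charge.

Away from null infinity, such laws are known in special geometries. In flat space-time, the time-integrated field obeys an electrostatic equation [5,6]. Memory laws have also been obtained in FLRW universes [7] and on static horizons [8–10]. Höhn, Sartini and Woods [11] studied a finite laboratory in flat space-time, and observed that the kick is not fixed by data on its wall. Gravitational memory on finite null screens is treated in Ref. [12].

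Jana and Shankaranarayanan [13] posed the problem for an arbitrary space-time. They solved the source-free $1+1+2$ Maxwell equations for the transverse acceleration $\mathcal A^\mu$ of the observers, and dropped two terms in an asymptotic limit. However, their expression contains no charge-to-mass ratio and is unchanged when the field is rescaled. For freely falling observers, $\mathcal A^\mu$ vanishes whatever the wave does. Their equation therefore relates a field to prescribed observers, but does not give the kick on a charge.

Three questions remain. What exact equation does the kick obey in a general space-time? Which part of the geometry enters it? For which observers does any law like Eq. (1) exist? We answer the first two with a master equation. Our main result addresses the third: shear rules out local laws of every order. We know of no earlier classification of this kind.

Sections II and III set up the geometry and Maxwell's equations. Section IV contains the master equation and the classification. Section V treats specific space-times, and Sec. VI states what remains open.

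We use the signature $(-,+,+,+)$ and Gaussian units with $c=1$. All fields are smooth, and the EM field is a test field. A dot denotes a proper-time derivative. With $[ijk]$ the permutation symbol, $(\operatorname{curl}X)^i=[ijk]\partial_jX_k$ and $(X\times Y)^i=[ijk]X_jY_k$.

## II. Overview of the covariant formalism

### A. The 1+3 formalism

Let $u^\mu$ be the 4-velocity of the observers and $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$. Their expansion, shear and acceleration are $\Theta$, $\sigma_{\mu\nu}$ and $\dot u_\mu$ [14]. Label the worldlines by $x^i$, and let $t$ be any parameter that increases along them. Every metric then takes the form

$$ds^2=-N^2(dt+s_i\,dx^i)^2+h_{ij}\,dx^idx^j,\qquad u=N^{-1}\partial_t . \tag{2}$$

The Lie derivatives of $h_{\mu\nu}$ and $u_\mu$ along $u$ give

$$\partial_th_{ij}=2N\left(\sigma_{ij}+\tfrac13\Theta h_{ij}\right),\qquad \partial_ts_i=D_i\ln N-\dot u_i , \tag{3}$$

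where $D_i=\partial_i-s_i\partial_t$.

By reparametrizing each worldline, we can arrange that $\dot N/N=\Theta/3$. We call such a $t$ a *conformal time*. The optical metric $\gamma_{ij}=h_{ij}/N^2$ then obeys $\partial_t\gamma_{ij}=2\sigma_{ij}/N$. For any $t$, the vector $\partial_t$ is conformal Killing if and only if $\partial_t\gamma_{ij}=0$ and $\partial_ts_i=0$.

### B. The 1+1+2 formalism

Consider the worldlines with $x^3$ constant, labelled by $x^A$. Let $n^\mu$ be the unit normal to the tube they sweep out. The 2-space orthogonal to $u$ and $n$ has metric $h_{AB}$ [15].

Let $R$ be the rotation through a right angle about $n$. It depends only on the conformal class of $h_{AB}$. Hence $\partial_tR=0$ exactly when the trace-free 2-space shear $\Sigma_{AB}$ vanishes. Since $R^2=-1$, the map $\partial_tR$ anticommutes with $R$, and so it is invertible wherever it is non-zero.

The same statements hold on a null hypersurface with generators $\partial_t$, where $\Sigma_{AB}$ is the optical shear.

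## III. Electromagnetic theory in the covariant formalism

### A. Maxwell's equations

Let $E_i$ and $B_i$ be the fields measured by the observers, and set $Z_i=N(E_i+iB_i)$. The dual field $\tilde F$ is obtained from $F$ by $E\to-B$, $B\to E$. With $\star$ the Hodge dual of $h_{ij}$,

$$\tilde F+iF=N^{-1}\star Z+iZ\wedge(dt+s). \tag{4}$$

The flux density of this 2-form through a slice of constant $t$ is

$$\mathcal D^i=\mathcal C^{ij}Z_j,\qquad \mathcal C^{ij}=\frac{\sqrt h}{N}h^{ij}+i[ijk]s_k . \tag{5}$$

Its real and imaginary parts are the electric and magnetic flux densities. Separating the exterior derivative of Eq. (4) into terms with and without $dt$ gives

$$\partial_i\mathcal D^i=4\pi\varrho,\qquad \partial_t\mathcal D+i\operatorname{curl}Z=-4\pi j , \tag{6}$$

where $\varrho=\sqrt{-g}\,J^t$ and $j^i=\sqrt{-g}\,J^i$. This is the familiar description of a metric as an optical medium [16]. The matrix $\mathcal C$ is Hermitian, and it is positive when the slices are space-like.

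Equation (3) gives $\partial_t\mathcal C^{ij}=\sqrt h\,\mathcal G^{ij}$, with

$$\mathcal G^{ij}=-2\sigma^{ij}+\left(\frac\Theta3-\frac{\dot N}{N}\right)h^{ij}+\frac{i[ijk]}{\sqrt h}\left(D_k\ln N-\dot u_k\right). \tag{7}$$

The real part of $\mathcal C$ determines $\gamma_{ij}$, and the imaginary part determines $s_i$. Therefore $\mathcal G=0$ if and only if $\partial_t$ is conformal Killing.

### B. The memory vector

For a measurement that starts at $t_1$, define

$$W_i(t,x)=\int_{t_1}^tZ_i\,dt'=\int(E_i+iB_i)\,d\tau,\qquad K_i=\operatorname{Re}W_i . \tag{8}$$

For given end surfaces, $W$ does not depend on the parameter $t$. If a charge $q$ is held on a worldline, $qK_i$ is the electric impulse it receives, in comoving components.

For freely falling irrotational observers, we may take $N=1$ and $s_i=0$. A free charge with mass $m$, 4-velocity $v^\mu$ and proper time $\lambda$ obeys

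$$m\frac{dv_i}{d\lambda}=\frac m2\,\partial_ih_{jk}\,v^jv^k+qF_{i\mu}v^\mu .$$

If it starts at rest, the first term on the right is of second order in $q/m$. Hence $m\,\Delta v_i=qK_i$ at first order. Thus $K$ gives the kick relative to neutral particles at the same place, with all tidal effects included.

## IV. Memory effect in arbitrary space-time

### A. The master equation

Integrate Eq. (6) from $t_1$ to $t$, and use $\mathcal D=\partial_t(\mathcal CW)-(\partial_t\mathcal C)W$. With $\Delta$ denoting the change since $t_1$, we obtain

$$\operatorname{curl}W=i\,\Delta\mathcal D+4\pi i\int_{t_1}^tj\,dt', \tag{9a}$$

$$\partial_i\left(\mathcal C^{ij}W_j\right)=4\pi\int_{t_1}^t\varrho\,dt'+\partial_i\int_{t_1}^t\sqrt h\,\mathcal G^{ij}W_j\,dt' . \tag{9b}$$

This is the master equation. We make three remarks.

First, it involves no asymptotic limit, and the observers may accelerate, rotate and shear. The end surfaces may be space-like or null.

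Second, only the last term of Eq. (9b) depends on the intermediate history of the field. We call it the *history term*. In a conformal time, the trace part of $\mathcal G$ vanishes. The history term never affects $\operatorname{curl}K$, which is always minus the change in magnetic flux density.

Third, the system determines the memory. Take closed space-like slices with vanishing first Betti number. Let $W^{(0)}$ solve the elliptic system (9) without the history term. Then $W-W^{(0)}=d\chi$. Multiply the equation for $\chi$ by $\bar\chi$, integrate, and use $\mathcal C>0$. In $L^2$ norms, this gives

$$\|W-W^{(0)}\|(t)\le C\int_{t_1}^t\sup|\mathcal G|\;\|W\|\,dt', \tag{10}$$

where $C$ depends only on the geometry. This bounds the history term. Applied to the difference of two solutions with the same $\Delta\mathcal D(t)$, $\varrho$ and $j$, it gives uniqueness by Grönwall's inequality.

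### B. Memory on a 2-surface

Now take the third component of Eq. (9a) on a surface of constant $x^3$. Write

$$\mathsf e+i\mathsf b=\mathcal D^3\,dx^1\wedge dx^2,\qquad \mathsf q=\Big(\int j^3dt\Big)dx^1\wedge dx^2 .$$

Define the tangential 1-form $I=N(B-RE)$, which vanishes for a wave travelling along $n$. Integration by parts gives

$$\operatorname{Im}W=RK-\int\left[(\partial_tR)K-I\right]dt .$$

With $d$ now acting on the 2-surface, we find

$$dK=-\Delta\mathsf b,\qquad d(RK)=\Delta\mathsf e+4\pi\mathsf q+d\int\left[(\partial_tR)K-I\right]dt . \tag{11}$$

Here $d(RK)$ is the divergence of $K$ times the area form. Equation (11) is the exact form of Eq. (1). Its two corrections come from shear and from the incoming part of the field.

The derivation uses only the pull-back of Maxwell's equations to the tube. It therefore also applies to a null hypersurface, with $K_A=\int F_{At}\,dt$. In a frame where the generator is $u-n$, we have $F_{At}=(E-RB)_A$ and $-\tilde F_{At}=(B+RE)_A$. The second is $R$ applied to the first, so $I$ vanishes identically.

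If the null hypersurface is shear-free, Eq. (11) then gives both the curl and the divergence of $K$. On a sphere, these fix $K$.

Suppose instead that the shear is non-zero at $(t_0,x_0)$. Take narrow bump functions $f_1(t)$ and $f_2(t)$ of unit integral, centred at two distinct times near $t_0$. Put $R_\alpha=\int f_\alpha R\,dt$. By Sec. II B, $R_1-R_2$ is invertible near $x_0$. For any real $\phi$ supported there, set

$$v=(R_1-R_2)^{-1}R_2\,d\phi,\qquad F_{At}=-f_1v_A+f_2(\partial_A\phi+v_A).$$

This choice is allowed because $F_{At}$ is free data for the characteristic initial value problem [17]. It gives $K=d\phi$ and $\int(RF)_{At}\,dt=0$. Hence $\Delta\mathsf b=\Delta\mathsf e=0$, although $K\neq0$.

**Result 1.** *On a null hypersurface with spherical cross-sections, $\Delta\mathsf e$, $\Delta\mathsf b$ and $\mathsf q$ determine the memory if and only if the shear vanishes throughout the measurement.*

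### C. Pulses and local laws

For time-like observers, another combination of Maxwell's equations, perhaps with many derivatives, might avoid the history term. To decide this, we use fields for which all end terms and current terms vanish.

Fix a worldline $\Gamma$, given by $x=0$ and $t_1\le t\le t_2$. A *pulse* is a source-free Maxwell field in some tube around $\Gamma$ that vanishes near both ends. We write $W$ for its total memory. By Eq. (9a), $W=d\Phi$ with $\Phi(0)=0$.

Every pulse is produced by an ordinary electric current located away from $\Gamma$. To see this, take the potential $A=-K_i(t,x)\,dx^i+d(\vartheta\operatorname{Re}\Phi)$, where $\vartheta(t)$ rises from 0 to 1. Multiplying $A$ by a cutoff in $x$ gives a potential of compact support.

A *local law* on $\Gamma$ is an identity, valid for all pulses, of the form

$$P\Phi\equiv\sum_{1\le|\alpha|\le n}p_\alpha\,\partial^\alpha\Phi(0)=0,\qquad p(k)\equiv\sum_{|\alpha|=n}p_\alpha k^\alpha\not\equiv0 . \tag{12}$$

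Its *order* is $n-1$, the number of derivatives acting on $W$. The curl equation is already built into this definition. Any other linear relation that gives derivatives of $W$ in terms of the end fields and the currents on $\Gamma$ reduces to Eq. (12) for pulses.

Duality rotations multiply $Z$ by a phase, so pulses form a complex vector space. A real law $\operatorname{Re}P\Phi=0$, such as a law for $K$ alone, therefore implies $P\Phi=0$.

We now construct a large supply of pulses. The difficulty is that waves in curved space-time leave tails, while a pulse must end exactly. We cancel the tail by adapting Russell's use of Huygens' principle in control theory [18].

Fix $t_0\in(t_1,t_2)$, an integer $l\ge1$, and a complex covector $\zeta\neq0$ with $h^{ij}(t_0,0)\zeta_i\zeta_j=0$. Put $Y=(\zeta\cdot x)^l$.

*Rescaling.* A linear change of coordinates that preserves the worldlines makes the metric Minkowskian at $(t_0,0)$. Put $t=t_0+\epsilon T$ and $x=\epsilon X$. The metric $g_\epsilon=\epsilon^{-2}g$ converges smoothly to the flat metric on bounded sets, and it has the same Maxwell equations as $g$.

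Let $\Box_\epsilon=d\delta+\delta d$ act on 2-forms. Wherever $\Box_\epsilon\Pi=0$, the field $F=d\delta\Pi$ is source-free, because $\delta F=\delta\Box_\epsilon\Pi$. Thus $\Pi$ is a Hertz potential [19].

*The flat pulse.* Choose a vector $\mathbf v$ with $\mathbf v\cdot\zeta=1$. The field $\mathbf v(\zeta\cdot X)^{l+1}/(l+1)$ is harmonic and has divergence $Y(X)$. Let $\mathbf H$ be its real or imaginary part.

Let $\chi(X)$ equal 1 for $|X|\le1$ and 0 for $|X|\ge2$. Let $f(T)$ have unit integral and support in $|T|<1$. Define the Hertz vector $\boldsymbol\Pi_0$ as the retarded solution of

$$(\nabla^2-\partial_T^2)\,\boldsymbol\Pi_0=f(T)\,\nabla^2(\chi\mathbf H). \tag{13}$$

The source vanishes for $|X|\le1$. By Huygens' principle, $\boldsymbol\Pi_0$ vanishes there unless $-1\le T\le4$. Integrating the retarded formula over time gives $\int\boldsymbol\Pi_0\,dT=\chi\mathbf H$.

The fields are $\mathbf E=\nabla(\nabla\cdot\boldsymbol\Pi_0)-\partial_T^2\boldsymbol\Pi_0$ and $\mathbf B=\operatorname{curl}\partial_T\boldsymbol\Pi_0$. For $|X|<1$, their memory is therefore $W=\nabla(\nabla\cdot\mathbf H)$. We denote the corresponding Hertz 2-form by $\Pi_0$.

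*Cancelling the tail.* Let $\mathcal U=\{|T|\le6,\ |X|\le1\}$. Choose three sets of cutoffs:

- $\psi_-(T)+\psi_+(T)=1$, with $\psi_-=0$ for $T\ge1$ and $\psi_+=0$ for $T\le-1$;
- $\chi_+(T)=\chi_-(-T)$, equal to 1 for $T\le5$ and 0 for $T\ge6$;
- $\varphi(X)$, equal to 1 for $|X|\le\frac12$ and 0 for $|X|\ge1$.

Let $G_{\rm ret}$ and $G_{\rm adv}$ be the Green operators of $\Box_\epsilon$. For a 2-form $r$ supported in $\mathcal U$, define

$$\begin{aligned}Sr&=\chi_+G_{\rm ret}(\psi_-r)+\chi_-G_{\rm adv}(\psi_+r),\\ \mathcal Rr&=\varphi\,[\Box_\epsilon,\chi_+]G_{\rm ret}(\psi_-r)+\varphi\,[\Box_\epsilon,\chi_-]G_{\rm adv}(\psi_+r).\end{aligned}\tag{14}$$

Then $Sr$ vanishes for $|T|>6$, and $\Box_\epsilon Sr=r+\mathcal Rr$ for $|X|<\frac12$.

In a small convex neighbourhood, each Green function of a wave operator on tensors is the sum of two terms. One is supported on the light cone. The other is a smooth kernel $V$ restricted to the interior of the cone [20].

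In $\mathcal R$, the field and source points are at least 4 apart in $T$ and at most 2 apart in $X$. For small $\epsilon$, only the smooth term contributes. In the rescaled coordinates, this term is $\epsilon^2$ times $V$ evaluated at the original points. Hence $\mathcal Rr$ is supported in $\mathcal U$, and for every $k$,

$$\|\mathcal Rr\|_{C^k}\le C_k\,\epsilon^2\|r\|_{C^0}.$$

It follows that $1+\mathcal R$ is invertible on continuous forms supported in $\mathcal U$.

The form $r_0=-\varphi\,\Box_\epsilon\Pi_0$ is supported in $\mathcal U$ and is $O(\epsilon)$ in every $C^k$ norm. Put $r=(1+\mathcal R)^{-1}r_0$. Since $r=r_0-\mathcal Rr$, it is also smooth and $O(\epsilon)$ in every $C^k$ norm.

The potential $\Pi_\epsilon=\Pi_0+Sr$ solves $\Box_\epsilon\Pi_\epsilon=0$ for $|X|<\frac12$, and vanishes there for $|T|>6$. The usual energy estimates are uniform in $\epsilon$, so $\Pi_\epsilon\to\Pi_0$ smoothly. Thus $d\delta\Pi_\epsilon$ is an exact pulse that converges to the flat one.

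Finally, add the pulse built from the real part to $i$ times the pulse built from the imaginary part. The result is a family of pulses $Z^\epsilon$ such that, for every smooth weight $w(t,x)$,

$$\lim_{\epsilon\to0}\epsilon^{|\alpha|+1}\,\partial^\alpha\!\int w\,Z^\epsilon_j\,dt\,\Big|_{x=0}=w(t_0,0)\,\partial^\alpha\partial_jY(0). \tag{15}$$

### D. Observers that admit a local law

Apply a law (12) to these pulses with $l=n$. Multiply by $\epsilon^n$ and use Eq. (15) with $w=1$. The lower-order terms disappear in the limit, leaving $p(\partial)Y=n!\,p(\zeta)=0$.

So $p$ vanishes on the complex null cone of the quadratic form $h^{ij}(t_0,0)k_ik_j$. A quadratic form of rank three is irreducible over $\mathbb C$. By the Nullstellensatz,

$$h^{ij}(t_0,0)\,k_ik_j\ \text{ divides }\ p(k)\quad\text{for every }t_0\in(t_1,t_2). \tag{16}$$

If the shear is non-zero somewhere on $\Gamma$, Eq. (3) shows that the conformal class of $h^{ij}(t_0,0)$ takes infinitely many values. A non-zero polynomial cannot have infinitely many non-proportional irreducible factors. Hence there is no law.

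The Taylor polynomials of $\Phi$ of degree at most $n$ form a linear subspace of a finite-dimensional space. If this subspace were proper, a linear functional annihilating it would be a law. We conclude:

**Result 2.** *Suppose $\sigma_{\mu\nu}\ne0$ at one event of $\Gamma$. Then there is no local law of any order on $\Gamma$. For every $n$ and every complex polynomial $\Phi_*$, some pulse has memory $W=d\Phi_*+O(|x|^n)$.*

Because all curl-free Taylor polynomials occur, nonlinear local laws are excluded as well.

Next, suppose a law contains only $W_A$ and derivatives $\partial_A$ along a surface of constant $x^3$. Then $p$ is independent of $k_3$. Since $h^{33}>0$, this contradicts Eq. (16).

**Result 3.** *In any space-time, time-like observers admit no local law confined to a 2-surface, apart from the curl equation.*

Now suppose that every worldline labelled by a ball in $x$-space carries a law of order at most two. By Result 2, the shear vanishes on this bundle. In a conformal time, $c^{ij}=\sqrt h\,h^{ij}/N$ is then independent of $t$.

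For a pulse, Eqs. (5) and (6) give

$$\partial_i(c^{ij}Z_j)=s\cdot\partial_t\mathcal D+iZ\cdot\operatorname{curl}s .$$

Integrating over time, with one integration by parts, we obtain

$$\partial_i(c^{ij}\partial_j\Phi)=\int\beta^jZ_j\,dt,\qquad \beta^j=-c^{jk}\partial_ts_k+i\left(\operatorname{curl}s-s\times\partial_ts\right)^j . \tag{17}$$

Consider the law on one worldline, placed at $x=0$. By Eq. (16), $p(k)=c^{ij}k_ik_j\,\kappa(k)$, where $\kappa\not\equiv0$ has degree $n-2\le1$. We can therefore write

$$P\Phi=\kappa(\partial)\,\partial_i(c^{ij}\partial_j\Phi)\big|_{x=0}+P'\Phi ,$$

where $P'$ has at most $n-1$ derivatives. Let $p'$ be its part of degree $n-1$.

Insert Eq. (17), use the pulses with $l=n-1$, and multiply by $\epsilon^{n-1}$. Equation (15) gives

$$\kappa(\zeta)\,\beta^j(t_0,0)\,\zeta_j+p'(\zeta)=0$$

for every $t_0$ and every null $\zeta$. Subtract this equation at two different times. The product $\kappa(k)\,[\beta^j(t_0,0)-\beta^j(t_0',0)]k_j$ is then divisible by an irreducible quadratic. Each factor has degree at most one, so the second must vanish. Thus $\partial_t\beta=0$ throughout the bundle.

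The real part of this condition gives $s=s^{(0)}(x)+t\,s^{(1)}(x)$. The imaginary part then gives $\operatorname{curl}s^{(1)}=0$, so $s^{(1)}=d\phi$ for some function $\phi(x)$. With $t'=e^\phi t$,

$$dt+s=e^{-\phi}\left(dt'+e^\phi s^{(0)}\right).$$

The metric $g/N^2$ is independent of $t'$. Hence $\partial_{t'}$ is conformal Killing.

Conversely, let $\partial_t$ be conformal Killing. Equation (9b) then gives the first-order law

$$\partial_i\left(\mathcal C^{ij}\partial_j\Phi\right)=0 . \tag{18}$$

By Eq. (16), we can cancel the leading part of any other law by subtracting derivatives of Eq. (18). Repeating this step reduces the law to zero.

**Result 4.** *Every worldline of the bundle carries a local law of order at most two if and only if $u^\mu$ is parallel to a conformal Killing vector. In that case, every local law of any order is a linear combination of Eq. (18) and its derivatives.*

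The restriction on the order can be dropped for an important class of observers. Take them to be irrotational, and either freely falling in vacuum (with any cosmological constant) or comoving with dust.

If their shear vanishes on a bundle, the constraint $D^\nu\sigma_{\mu\nu}=\frac23D_\mu\Theta$ makes $\Theta$ a function of synchronous time alone. The flow is then conformal Killing. The shear propagation and constraint equations also force the Weyl tensor to vanish [14]. So whenever a bundle of these observers meets Weyl curvature, an open set of its worldlines has no local law at all.

## V. Application to specific space-times

### A. Minkowski space-time

For inertial observers, $\mathcal G=0$. With inertial time, Eq. (9) is the known electrostatic system for the time-integrated field [5,6].

Now let $t$ be retarded time, so that $s=dr$, and use spheres of constant $r$. Then $\partial_tR=0$. With the fall-off assumed in Ref. [3], $I_A\to0$ as $r\to\infty$, and Eq. (11) reduces to Eq. (1).

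At finite radius, Result 3 shows that no local law on the sphere can replace the term in $I$. This extends the observation of Ref. [11] to all differential orders and all space-times.

### B. FLRW space-time

Here $N=a(\eta)$, $s_i=0$ and $h_{ij}=a^2\bar h_{ij}$. Hence $\mathcal G=0$ and $\mathcal C^{ij}=\sqrt{\bar h}\,\bar h^{ij}$. The scale factor drops out of Eq. (9), and enters only through

$$|\Delta v|=\frac{|q|}{m\,a}\,|K|_{\bar h}.$$

This agrees with Ref. [7]. The expansion-dependent term proposed in Ref. [13] does not appear in the kick. In contrast, the comoving observers of a shearing Bianchi universe have no local law, however small the shear.

### C. pp-wave space-times

Consider a plane wave in Rosen coordinates,

$$ds^2=-dt^2+dz^2+q_{AB}(U)\,dx^Adx^B,\qquad U=t-z .$$

The observers at fixed $(x^A,z)$ fall freely, and have shear wherever $q'_{AB}\ne0$. We assume that these coordinates stay regular while the EM wave crosses the observers.

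We use progressing waves of the type studied by Ward [21]. For constant $k_A$ and a compactly supported profile $f$, set

$$A=f(\phi)\left(e_A\,dx^A+\tfrac12q^{AB}k_Ae_B\,dU\right),\qquad \phi=t+z+k_Ax^A+\tfrac14\int^U q^{AB}k_Ak_B\,dU' ,$$

where $e_A=e_A(U)$. The gradient of $\phi$ is null. The polarization is orthogonal to it and divergence-free. The divergence of $F$ therefore contains only terms proportional to $f'$. These vanish when

$$2\mu^{AB}e_B'+(\mu^{AB})'e_B=0,\qquad \mu^{AB}=\sqrt{\det q}\;q^{AB}.$$

Since $A$ vanishes before and after the passage, $K=d\int A_t\,dt$. On a worldline, $\phi=U+2z+k_Ax^A+\frac14\int q^{AB}k_Ak_B\,dU$. Differentiating at fixed $U$ and integrating by parts gives the exact kick:

$$K=-(k_A\,dx^A+2\,dz)\int f(\phi)\,w'(U)\,dU,\qquad w=\frac{2q^{AB}k_Ae_B}{4+q^{AB}k_Ak_B}. \tag{19}$$

In flat space-time, $w$ is constant and the same pulse leaves no memory.

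For a weak wave, take $q_{AB}=\mathrm{diag}(1+H,1-H)$, $k_A=(2\cot\frac\theta2,0)$ and $e_A=(1+\frac H2,0)$. The EM pulse travels along $\hat{\mathbf n}=(-\sin\theta,0,\cos\theta)$. Its electric field is $E\,(\cos\theta,0,\sin\theta)$, with $E\,dt=f'\,d\phi$. To first order, $w=\frac12\sin\theta\,(1+\frac12H\cos\theta)$, so

$$\mathbf K=\tfrac12\cot\tfrac\theta2\,\cos\theta\;(\hat{\mathbf z}-\hat{\mathbf n})\int HE\,dt . \tag{20}$$

When the two waves share a frequency and are suitably phased, the kick grows linearly with their overlap time. Montanari [22] discussed the acceleration of charges by such combined waves in linearized gravity. Equation (19) gives the net memory at any gravitational amplitude.

### D. Kerr and multi-horizon space-times

In Boyer–Lindquist coordinates, let $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta_r=r^2-2Mr+a^2$. Static observers outside the ergoregion have

$$N^2=1-\frac{2Mr}{\rho^2},\qquad s_\varphi=\frac{2Mar\sin^2\theta}{\rho^2-2Mr},\qquad \mathcal G=0 .$$

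Equation (18) becomes

$$\partial_r\!\left(\frac{\Delta_r\sin\theta}{N^2}\partial_r\Phi\right)+\partial_\theta\!\left(\frac{\sin\theta}{N^2}\partial_\theta\Phi\right)+\frac{\rho^2\,\partial_\varphi^2\Phi}{\Delta_r\sin\theta}=i\left(\partial_\theta s_\varphi\,\partial_r\Phi-\partial_rs_\varphi\,\partial_\theta\Phi\right). \tag{21}$$

This is the Ernst-type equation for a stationary test field [23], now obeyed by the memory. Rotation couples the kick to the time-integrated magnetic field. By Result 4, Eq. (21) generates every local law for these observers.

Zero-angular-momentum observers behave differently. They follow $\partial_t+\Omega(r,\theta)\partial_\varphi$ and have shear wherever $d\Omega\ne0$. By Result 2, they have no local law there, although the space-time is stationary.

Killing horizons are shear-free. Hence Eq. (11) has no correction terms on either horizon of Kerr–de Sitter.

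For a static spherical metric with $N^2=-g_{tt}=g^{rr}$ and two horizons, we can say more. Choose a Killing time that is regular across both future horizons. Consider two fields with the same end data and the same time-integrated currents.

By Result 1, the difference of their memories is $d\Phi$ with $\Phi$ constant on each horizon. Between the horizons, Eq. (9b) gives

$$\partial_r(r^2\partial_r\Phi)+N^{-2}\hat D^2\Phi=0 .$$

The maximum principle then yields $\Phi=c_1+c_2/r$. The constant $c_2$ is fixed by the time integral of the enclosed electric and magnetic charge. With this one complex number, the end data and integrated currents determine the memory everywhere between the horizons. Such multi-horizon geometries were proposed for study in Ref. [13].

## VI. Conclusions

We have obtained an exact master equation for EM memory in any space-time, at finite distance and with sources. Its only dependence on the intermediate field comes through the tensor $\mathcal G^{ij}$, which measures the failure of the time flow to be conformal Killing.

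Results 1–4 show that this dependence cannot be avoided by a better choice of equation. Conformal Killing observers have a complete set of local laws. Shearing observers have none beyond the curl equation. A law of the Bieri–Garfinkle form on a 2-surface requires a shear-free null hypersurface.

One case remains undecided. For shear-free observers that do not follow a conformal Killing vector, we have excluded laws of order at most two, but not laws of higher order. This case does not arise for irrotational free fall in vacuum or for irrotational dust.

Our results concern laws that follow from Maxwell's equations in an arbitrarily thin tube. They do not exclude relations that involve distant currents. It would be interesting to know whether shear obstructs local laws for gravitational memory in the same way.
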